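\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\D}{\mathrm D}
\newcommand{\m}{\mathfrak m}
\newcommand{\dist}{\mathsf d}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ph}{\mathsf P}
\newcommand{\Sh}{\mathsf S}
\newcommand{\RCD}{\ensuremath{\mathrm{RCD}}}
\newcommand{\CAT}{\ensuremath{\mathrm{CAT}}}
\newcommand{\KS}{\ensuremath{\mathrm{KS}}}
\newcommand{\EVI}{\ensuremath{\mathrm{EVI}}}
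\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\Def}{\mathcal D}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title[A short proof of Lipschitz regularity for harmonic map heat flows]
{A short proof of Lipschitz regularity for harmonic map heat flows from
$\RCD$ spaces into $\CAT(0)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Han, Zhang and Zhu: a bounded harmonic
map heat flow from an $\RCD(K,N)$ space into a $\CAT(0)$ space is locally
Lipschitz in space and time, and its spatial pointwise Lipschitz constant
obeys a parabolic Bochner inequality. The flow has a barycentric mean-value
property for the heat kernel at time $s$, up to a defect that is $o(s)$ in
$L^1$. Subtracting the discrete heat potential of this defect from the
two-point distance gives an exact sub-mean-value inequality, valid at every
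pair of points and for every coupling. Both conclusions follow by taking
suprema. The argument needs no preliminary continuity of the flow, no ABP
estimate or selection of contact points, and no viscosity theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

In the work of Eells--Sampson \cite{ES}, the gradient of a harmonic map heat
flow into a nonpositively curved manifold is controlled by a Bochner
inequality in which the source enters only through a lower Ricci bound.
Gromov--Schoen \cite{GS}, Korevaar--Schoen \cite{KS} and Jost \cite{Jost94}
extended the variational theory to metric targets, and Mayer \cite{Mayer}
constructed the corresponding gradient flow. The energy of maps defined on an
$\RCD(K,N)$ space is due to Gigli--Tyulenev \cite{GT}.

For harmonic maps into $\CAT(0)$ spaces, Lipschitz continuity was proved by
Zhang--Zhu \cite{ZZ18} on Alexandrov spaces, and by Gigli \cite{Gigli} and
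Mondino--Semola \cite{MS} on $\RCD(K,N)$ spaces. The Bochner inequality for
the pointwise Lipschitz constant goes back to Zhang--Zhong--Zhu \cite{ZZZ}.
For the flow on a smooth source, regularity was obtained by
Lin--Segatti--Sire--Wang \cite{LSSW} and Zhang--Zhu \cite{ZZ26}. Lin--Wang
\cite{LW} found an elementary proof, which translates the map along smooth
vector fields and uses two-sided curvature bounds on the source.

Han--Zhang--Zhu \cite{HZZ} then treated the flow on $\RCD(K,N)$ spaces.
Theirs is the only earlier proof in this generality that we know of. Later
work concerns boundary regularity \cite{LZZ} and a Lipschitz criterion for
Sobolev maps that takes the elliptic theorem as an input \cite{HW}.

The proofs in \cite{ZZ18,Gigli,MS,ZZ26,HZZ} face a common obstacle. One wants
to maximize a penalized distance $\dist_Y(u(x),u(y))$ over $y$, but the
mean-value inequality for $u$ is known only almost everywhere, and the
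maximum may fall in the exceptional set. These proofs move the maximum by a
perturbation. In \cite{HZZ} this requires H\"older continuity of the flow,
Laplacian bounds on $X\times X$, an ABP estimate on time slices, and a passage
from viscosity-type to weak supersolutions. We instead modify the distance so
that there is no exceptional set, and all four steps become unnecessary.

\subsection{Main result}

Throughout, $(X,\dist,\m)$ is an $\RCD(K,N)$ space of essential dimension
$n$, with $K\in\R$ and $1<N<\infty$. The set $\Omega\subset X$ is bounded and
open, and $(Y,\dist_Y)$ is a complete $\CAT(0)$ space. For
$w\in\KS^{1,2}(\Omega,Y)$, with Korevaar--Schoen density $e_w$, put
\[
 \G(w):=\frac{n+2}2\int_\Omega e_w\dd\m .
\]
Given $\psi\in\KS^{1,2}(\Omega,Y)$, the class $\KS^{1,2}_\psi(\Omega,Y)$
consists of those $w$ with $\dist_Y(w,\psi)\in W^{1,2}_0(\Omega)$. Time slices
are denoted by $f^t:=f(\cdot,t)$, and $V_{2,\loc}$ is the class of functions
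that are locally in $L^\infty_tL^2_x\cap L^2_tW^{1,2}_x$.

\begin{theorem}[Lipschitz regularity and Bochner inequality]\label{thm:main}
Let $(u^t)$ be the \EVI{} gradient flow of $\G$ in $\KS^{1,2}_\psi(\Omega,Y)$,
starting from a map $u_0$ of this class that takes almost all its values in a
ball $\overline B_M(P_0)\subset Y$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item There is a locally Lipschitz representative of $u$ on
$\Omega\times(0,\infty)$. If $B_{16R}(x_0)\Subset\Omega$ and $t_*>0$, then
for all $x,y\in B_R(x_0)$ and $t,t'\ge t_*$,
\[
 \dist_Y(u(x,t),u(y,t'))\le C(K,N,R,t_*)
 \left(\frac{\G(u_0)}{\m(B_R(x_0))}\right)^{1/2}
 \bigl(\dist(x,y)+|t-t'|\bigr).
\]
\item The function
$\lip_xu(x,t):=\limsup_{y\to x}\dist_Y(u(x,t),u(y,t))/\dist(x,y)$ lies in
$V_{2,\loc}\cap L^\infty_\loc$ on $\Omega\times(0,\infty)$, and there, in the
sense of distributions,
\[
 (\boldsymbol\Delta-\partial_t)(\lip_xu)^2
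 \ge2|\D\lip_xu|^2+2K(\lip_xu)^2 .
\]
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{HZZ}, except that the constant in (i) is there also
allowed to depend on $M$ and on an upper bound for $t,t'$.

\subsection{Ingredients of the proof}

For $z=(x,t)$, let $\Sh_sf(z)$ be the average of $f^{t-s}$ against the heat
kernel $p_s(x,\cdot)$. Put $F(z_1,z_2):=\dist_Y(u(z_1),u(z_2))$.

\smallskip
\noindent\emph{The defect.}
A function $\Def_s\ge0$ measures how far $u(z)$ is from being the barycenter
of $u$ for this average. We show that $\Def_s=o(s)$ in $L^1_\loc$. The
expression defining $\Def_s$, and its use with a four-point inequality, come
from \cite{ZZ18,ZZ26}. Our estimate is an integrated version of the
almost-everywhere statement \cite[Proposition~5.9]{HZZ}, and we prove it
directly from the \EVI{}.

\smallskip
\noindent\emph{The corrector.}
This is the new step. A bounded time interval contains $O(1/s)$ steps of
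length $s$, so the localized sum $\sum_k\Sh_s^k\Def_s$ tends to zero in
$L^1_\loc$. From it we build a small function $a$ such that
\[
 \bigl(F(z_1,z_2)-a(z_1)-a(z_2)\bigr)_+
\]
satisfies an exact sub-mean-value inequality for every coupling of the two
heat kernels. Singular couplings cause no trouble, because $a(z_1)+a(z_2)$
sees only the marginals. Absorbing an integrally small error by solving an
auxiliary equation is a familiar device for $L^p$-viscosity solutions
\cite{CCKS}. The discrete-time viewpoint is close to that of Sturm
\cite{Sturm05}, who combined iterated barycenters with Wasserstein contraction
to construct a nonlinear semigroup that preserves Lipschitz maps.

\smallskip
\noindent\emph{Difference quotients.}
An inequality that holds everywhere survives taking suprema. As in Kuwada's
duality \cite{Kuwada} and in \cite{Gigli,MS,ZZ26,HZZ}, the Ricci bound acts
through transport contraction. We use Savar\'e's $W_\infty$ estimate
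\cite{Savare}, which lets us replace the Hamilton--Jacobi envelopes by maximal
difference quotients. One family of these gives both (i) and (ii), and the
diagonal coupling gives the Lipschitz bound in time.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the results that we quote. They concern the
linear heat flow, the Korevaar--Schoen energy and abstract gradient flows; no
regularity theorem for harmonic maps and no result of \cite{HZZ} is used.
Section~\ref{sec:defect} estimates the defect. Section~\ref{sec:corrector}
constructs the corrector and applies it to difference quotients.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

As usual, $\m$ has full support and $X$ is not a point. The space $X$ is
proper and geodesic, and it satisfies the Bishop--Gromov inequality
\cite{Sturm06} and a local $(1,1)$-Poincar\'e inequality \cite{Rajala}. We
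refer to \cite{AGS14} for its Sobolev calculus and heat semigroup $(\Ph_s)$,
whose generator in $L^2$ is denoted by $\Delta$.

\subsection{Scalar parabolic theory}

Put $Z:=X\times\R$ and $\mu:=\m\otimes\mathcal L^1$. A \emph{cylinder} is an
open set $Q=U\times I\Subset\Omega\times(0,\infty)$, where $I$ is an interval.
We write $Q_r(x,t):=B_r(x)\times(t-r^2,t+r^2)$. For $f\in V_{2,\loc}(Q)$, the
inequality $(\boldsymbol\Delta-\partial_t)f\ge g$ in $Q$ stands for
\[
 \int\bigl(f\,\partial_t\phi-\ip{\nabla f}{\nabla\phi}\bigr)\dd\mu
 \ge\int g\phi\dd\mu\qquad\text{for all }0\le\phi\in\Lip_c(Q).
\]
If $r\le1$, $f\ge0$ and $(\boldsymbol\Delta-\partial_t)f\ge0$ in $Q_{2r}(z)$,
then Moser's estimate gives
\begin{equation}\label{eq:moser}
 \esssup_{Q_r(z)}f\le C(K,N)\fint_{Q_{2r}(z)}f\dd\mu ;
\end{equation}
see \cite[Theorem~2.1]{Sturm95} and, for the standard reduction to exponent
one, \cite[Section~5.2]{SC}.

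For every compact $A\subset Q$ there is a \emph{good cut-off}: a function
$\chi\in\Lip_c(Q)$ with $0\le\chi\le1$, $\chi=1$ near $A$, and
$\Delta\chi\in L^\infty(Z)$. One takes $1-\prod_i(1-\chi_i)$ for finitely many
of the spatial cut-offs $\chi_i$ of \cite[Lemma~3.1]{MN}, and multiplies by a
cut-off in time.

\subsection{Heat kernel and couplings}

The heat kernel $p_s(x,y)$ is symmetric and has total mass one. We use four
further properties.

\begin{enumerate}[label=(H\arabic*),leftmargin=3em,itemsep=3pt]
\item\label{H:gauss} \emph{Gaussian bounds} \cite[Theorem~1.2]{JLZ}. For
$0<s\le2$, with $C=C(K,N)$,
\[
 C^{-1}\ee^{-\dist^2(x,y)/(3s)}\le\m(B_{\sqrt s}(x))\,p_s(x,y)
 \le C\ee^{-\dist^2(x,y)/(5s)} .
\]
\item\label{H:blowup} \emph{Euclidean blow-up.} At almost every $x$ the
tangent space is $\R^n$ \cite{MN,BS}, and heat kernels converge along the
blow-up \cite[Theorem~3.3]{AHT}. Thus, for such $x$ and every $A>0$, as
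$s\downarrow0$,
\[
 \frac{\m(B_{A\sqrt s}(x))}{\m(B_{\sqrt s}(x))}\to A^n,\qquad
 \sup_{y\in B_{A\sqrt s}(x)}\Bigl|\m(B_{\sqrt s}(x))\,p_s(x,y)
 -\gamma\Bigl(\frac{\dist(x,y)}{\sqrt s}\Bigr)\Bigr|\to0 .
\]
Here $\gamma(\rho):=\omega_n(4\pi)^{-n/2}\ee^{-\rho^2/4}$, and $\omega_n$ is
the volume of the unit ball of $\R^n$.
\item\label{H:coupling} \emph{$W_\infty$-contraction}
\cite[Theorem~4.4]{Savare}. For all $x,y\in X$ and $s>0$, some coupling of
$p_s(x,\cdot)\m$ and $p_s(y,\cdot)\m$ is concentrated on
$\{(x',y'):\dist(x',y')\le\ee^{-Ks}\dist(x,y)\}$.
\item\label{H:reverse} \emph{Reverse Poincar\'e inequality}
\cite[Corollary~2.3]{AGS15}. For $g\in L^2(X)$, and hence by truncation for
bounded $g$,
\[
 2\Bigl(\int_0^s\ee^{2K\tau}\dd\tau\Bigr)|\D\Ph_sg|^2
 \le\Ph_s(g^2)-(\Ph_sg)^2\qquad\m\text{-a.e.}
\]
\end{enumerate}

For $z=(x,t)\in Z$ let $\kappa_s^z:=(p_s(x,\cdot)\m)\otimes\delta_{t-s}$, a
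probability measure on $Z$, and put
\[
 \Sh_sf(z):=\int f\dd\kappa_s^z=\Ph_s(f^{t-s})(x),\qquad
 \Sh_s^*f(z):=\Ph_s(f^{t+s})(x).
\]
For Borel $f$ with bounded slices these are defined at every point. They are
mutually adjoint, strongly continuous contraction semigroups on $L^1(Z)$ and
$L^2(Z)$. By \ref{H:coupling}, $\Ph_s$ and $\Sh_s^*$ preserve bounded Lipschitz
functions.

Call $\phi\in\Lip_c(Z)$ \emph{regular} if $\phi\ge0$ and
$\Delta\phi\in L^2(Z)$. In that case
\begin{equation}\label{eq:generator}
 \frac{\Sh_s^*\phi-\phi}s=\frac1s\int_0^s\Sh^*_\tau(\Delta+\partial_t)\phi\dd\tau
 \longrightarrow(\Delta+\partial_t)\phi\qquad\text{in }L^1(Z).
\end{equation}

\subsection{\texorpdfstring{$\CAT(0)$}{CAT(0)} geometry and Sobolev maps}

Let $(1-p)A+pB$ denote the point with parameter $p\in[0,1]$ on the geodesic
from $A$ to $B$ in $Y$. Besides triangle comparison, we use
\begin{gather}
 \dist_Y^2(A',(1-p)A+pB)\le(1-p)\dist_Y^2(A',A)+p\,\dist_Y^2(A',B)
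 -p(1-p)\dist_Y^2(A,B),\label{eq:convex}\\
 \dist_Y^2(A,B')+\dist_Y^2(B,A')-\dist_Y^2(A,A')-\dist_Y^2(B,B')
 \le2\,\dist_Y(A,B)\,\dist_Y(A',B'),\label{eq:four}
\end{gather}
and the fact that the projection onto a closed ball is $1$-Lipschitz; see
\cite[Chapter~II.2]{BH} and \cite[Section~2.1]{KS}. The second inequality is
Reshetnyak's.

Maps in $L^2(\Omega,Y)$ are essentially separably valued, and $\dist_{L^2}$ is
the $L^2$ distance between them. For such a map set
\[
 e_r[w](x):=\fint_{B_r(x)}\frac{\dist_Y^2(w(x),w(y))}{r^2}\dd\m(y).
\]
By definition, $w\in\KS^{1,2}(\Omega,Y)$ if
$\sup_{U\Subset\Omega}\limsup_{r\downarrow0}\int_Ue_r[w]\dd\m<\infty$. Then, by
\cite[Theorems~3.13 and~5.7]{GT},
\begin{equation}\label{eq:density}
 e_r[w]\to e_w\in L^1(\Omega)\qquad\text{a.e.\ and in }L^1_\loc(\Omega).
\end{equation}
For real-valued functions one recovers $W^{1,2}(\Omega)$, with
$|\D f|^2=(n+2)e_f$. The triangle inequality therefore gives
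\begin{equation}\label{eq:upper}
 |\D\,\dist_Y(w,P)|^2\le(n+2)e_w\qquad(P\in Y)
\end{equation}
and $\dist_Y(w,\psi)\in W^{1,2}(\Omega)$. The latter function lies in
$W^{1,2}_0(\Omega)$ as soon as it is bounded above by an element of
$W^{1,2}_0(\Omega)$ \cite[Proposition~5.2]{GT}.

Apply the pointwise form of the Poincar\'e inequality \cite[Theorem~3.2]{HK}
to $\dist_Y(w,P)$, for $P$ in a countable dense subset of the range of $w$. By
\eqref{eq:upper}, for each $U\Subset\Omega$ there is $r_U\in(0,1)$, independent
of $w$, such that for $x,y$ outside a null set
\begin{equation}\label{eq:hajlasz}
 \dist_Y(w(x),w(y))\le\dist(x,y)\bigl(G(x)+G(y)\bigr)
 \qquad\text{if }x\in U,\ \dist(x,y)<r_U .
\end{equation}
Here $G$ is a constant multiple of the maximal function of
$\mathbf 1_\Omega\sqrt{e_w}$ over radii at most one, so
$\int_XG^2\dd\m\le C(K,N)\G(w)$. By doubling and Fubini's theorem,
\begin{equation}\label{eq:scale}
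 \int_Ue_r[w]\dd\m\le C(K,N)\,\G(w)\qquad(0<r<r_U).
\end{equation}

\subsection{The harmonic map heat flow}\label{subsec:flow}

The flow is a continuous curve $[0,\infty)\to L^2(\Omega,Y)$ with values in
$\KS^{1,2}_\psi(\Omega,Y)$, locally absolutely continuous for $t>0$, such that
$\frac12\frac{\mathrm d}{\mathrm dt}\dist_{L^2}^2(u^t,v)+\G(u^t)\le\G(v)$ for
every $v\in\KS^{1,2}_\psi(\Omega,Y)$. Its energy and its metric speed are
nonincreasing, and the squared speed is the rate at which energy is lost
\cite[Section~2]{Mayer}. Consequently $\G(u^t)\le\G(u_0)$ and
\begin{gather}
 \dist_{L^2}^2(u^t,v)-\dist_{L^2}^2(u^{t-h},v)\le2h\bigl(\G(v)-\G(u^t)\bigr)
 \qquad(0<h\le t),\label{eq:evi}\\
 \dist_{L^2}^2(u^t,u^{t+h})\le h^2\,\G(u_0)/t\qquad(t,h>0).\label{eq:speed}
\end{gather}

The flow stays in $\overline B_M(P_0)$. To see this, let $\Pi$ be the
projection onto that ball. Then $\G(\Pi u^t)\le\G(u^t)$ and
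$\dist_Y(\Pi u^t,\psi)\le\dist_Y(u^t,\psi)+2\dist_Y(u_0,\psi)$, so $\Pi u^t$ is
a competitor. Put $\delta(t):=\dist^2_{L^2}(u^t,\Pi u^t)$. Taking
$v=\Pi u^{t-h}$ in \eqref{eq:evi} gives
$\delta(t)-\delta(t-h)\le2h(\G(u^{t-h})-\G(u^t))$. Summing over $k$ steps of
length $t/k$ yields $\delta(t)\le2t\,\G(u_0)/k$ for all $k$, so $\delta(t)=0$.

By \eqref{eq:speed} we can fix a Borel map $u:Z\to\overline B_M(P_0)$ with
separable range that represents $u^t$ for every $t>0$ and equals $P_0$ outside
$\Omega\times(0,\infty)$. Let $Y_0$ be the closure of its range, and put
\[
 \E(x,t):=2(n+2)e_{u^t}(x),\qquad F(z_1,z_2):=\dist_Y(u(z_1),u(z_2)).
\]
Until Section~\ref{sec:final}, the map $u$ is only known to be measurable.

\section{The mean-value defect}\label{sec:defect}

For $s>0$ and $z\in Z$ define
\begin{equation}\label{eq:defect}
 \Def_s(z):=\sup_{P\in Y_0}\Bigl\{\dist_Y^2(u(z),P)
 +\int\bigl[\dist_Y^2(u(z),u(z'))-\dist_Y^2(P,u(z'))\bigr]\dd\kappa_s^z(z')\Bigr\}.
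\end{equation}
The supremum may be restricted to a countable dense set, so $\Def_s$ is a
bounded Borel function. The choice $P=u(z)$ shows that $\Def_s\ge0$. In this
section we prove that $\Def_s=o(s)$ in $L^1_\loc$. The terms containing $P$
contribute at most $-s\E+o(s)$, and the remaining term contributes $s\E+o(s)$.

\subsection{The fixed-target inequality}

The following inequality is obtained in \cite{ZZ26,HZZ} by comparing two flows.
It suffices to contract one flow towards $P$; for harmonic maps, compare
\cite{GN}.

\begin{lemma}[Fixed-target inequality]\label{lem:fixed}
For $P\in Y_0$, the function $f:=\dist_Y^2(u,P)$ satisfies $0\le f\le4M^2$,
$|\D f|\le4M\sqrt\E$ and $(\boldsymbol\Delta-\partial_t)f\ge\E$ in
$\Omega\times(0,\infty)$.
\end{lemma}

\begin{proof}
The gradient bound follows from \eqref{eq:upper}. Let
$\phi\in\Lip_c(\Omega\times(0,\infty))$ with $0\le\phi\le1$, and let
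$0<\varepsilon<1$. For fixed $t>0$ put
\[
 p:=\varepsilon\phi^t,\qquad\alpha:=1-p,\qquad v:=(1-p)u^t+pP .
\]
For vectors $A,B\in\R^2$ and numbers $a,b$ one has
$|aA-bB|^2=ab|A-B|^2+(a-b)(a|A|^2-b|B|^2)$. Comparison for the triangle with
vertices $P,u^t(x),u^t(y)$ thus gives
\[
 \dist_Y^2(v(x),v(y))\le\alpha(x)\alpha(y)\,\dist_Y^2(u^t(x),u^t(y))
 +\bigl(\alpha(x)-\alpha(y)\bigr)\bigl((\alpha f^t)(x)-(\alpha f^t)(y)\bigr).
\]
Divide by $r^2$, average over $y\in B_r(x)$, and use \eqref{eq:density}, in
polarized form for the last term. We obtain $v\in\KS^{1,2}(\Omega,Y)$ and
$(n+2)e_v\le\frac12\alpha^2\E^t+\ip{\nabla\alpha}{\nabla(\alpha f^t)}$. Hence
\begin{equation}\label{eq:variation}
 2\bigl(\G(v)-\G(u^t)\bigr)\le-\varepsilon\int_\Omega
 \bigl(\phi^t\E^t+\ip{\nabla\phi^t}{\nabla f^t}\bigr)\dd\m+C\varepsilon^2,
\end{equation}
with $C$ independent of $t$ and $\varepsilon$. The map $v$ is a competitor,
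since $\dist_Y(v,\psi)\le\dist_Y(u^t,\psi)+2Mp$.

Next, $\dist_Y^2(u^t,v)=p^2f^t$, so \eqref{eq:convex} gives
\[
 \dist_Y^2(u^t,v)-\dist_Y^2(u^{t-h},v)\ge p\,(f^t-f^{t-h})-\dist_Y^2(u^t,u^{t-h}).
\]
Insert this and \eqref{eq:variation} into \eqref{eq:evi}, and divide by
$\varepsilon h$:
\[
 \int_\Omega\Bigl(\phi^t\,\frac{f^t-f^{t-h}}h+\phi^t\E^t
 +\ip{\nabla\phi^t}{\nabla f^t}\Bigr)\dd\m
 \le C\varepsilon+\frac{\dist_{L^2}^2(u^t,u^{t-h})}{\varepsilon h}.
\]
Integrate over the time support of $\phi$ and move the difference quotient onto
$\phi$. As $h\downarrow0$, the first term tends to
$-\int f\,\partial_t\phi\dd\mu$, and the last tends to zero by
\eqref{eq:speed}. Now let $\varepsilon\downarrow0$.
\end{proof}

\subsection{Heat-kernel recovery of the energy}

The next lemma is an $L^1$ version, for maps that need not be continuous, of
\cite[Proposition~3.3]{MS} and \cite[Lemma~5.5]{HZZ}; see also \cite{Gigli}.

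\begin{lemma}[Heat-kernel energy]\label{lem:energy}
Let $w\in\KS^{1,2}(\Omega,Y)$ take values in $\overline B_M(P_0)$, extend it to
$X$ by $P_0$, and put
\[
 k_s[w](x):=\frac1s\int_Xp_s(x,y)\,\dist_Y^2(w(x),w(y))\dd\m(y),\qquad0<s\le1 .
\]
For $U\Subset\Omega$ we have $\int_Uk_s[w]\dd\m\le C_U(\G(w)+M^2)$, with $C_U$
independent of $w$ and $s$. Moreover, $k_s[w]\to2(n+2)e_w$ in $L^1(U)$ as
$s\downarrow0$.
\end{lemma}

\begin{proof}
By \ref{H:gauss} and doubling, $s^{-1}\dist^2(x,y)p_s(x,y)\le Cp_{2s}(x,y)$. Use
\eqref{eq:hajlasz} when $\dist(x,y)<r_U$, and the bound
$2M\le2M\dist(x,y)/r_U$ otherwise. This gives
\[
 k_s[w]\le C\bigl(G^2+\Ph_{2s}(G^2)+M^2r_U^{-2}\bigr)\qquad\text{a.e.\ in }U,
\]
which proves the integral bound. The right side converges in $L^1(U)$, so it
remains to prove that $k_s[w]\to2(n+2)e_w$ almost everywhere.

Fix $x$ at which \ref{H:blowup} holds and $e_r[w](x)\to e_w(x)<\infty$. As $w$
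is bounded, $\sup_{r>0}e_r[w](x)<\infty$. Let $\nu_s$ be the image of the
measure $\dist_Y^2(w(x),w(\cdot))\,\m/(s\,\m(B_{\sqrt s}(x)))$ under
$y\mapsto\dist(x,y)/\sqrt s$. For every $\rho>0$,
\[
 \nu_s([0,\rho))=\rho^2\,\frac{\m(B_{\rho\sqrt s}(x))}{\m(B_{\sqrt s}(x))}\,
 e_{\rho\sqrt s}[w](x)\longrightarrow\rho^{n+2}e_w(x),
\]
and $\nu_s([0,\rho))\le C_x\ee^{C\rho}$ by Bishop--Gromov. By \ref{H:gauss}, the
part of $k_s[w](x)$ coming from $\dist(x,y)\ge A\sqrt s$ is at most
$C\int_{[A,\infty)}\ee^{-\rho^2/5}\dd\nu_s$, which tends to zero as
$A\to\infty$, uniformly in $s$. By \ref{H:blowup}, the other part equals
$\int_{[0,A)}\gamma\dd\nu_s+o(1)$. Therefore
\begin{align*}
 \lim_{s\downarrow0}k_s[w](x)
 &=(n+2)e_w(x)\int_0^\infty\gamma(\rho)\rho^{n+1}\dd\rho\\
 &=\frac{n+2}n\,e_w(x)\int_{\R^n}|\xi|^2\,\frac{\ee^{-|\xi|^2/4}}{(4\pi)^{n/2}}\dd\xi
 =2(n+2)e_w(x).\qedhere
\end{align*}
\end{proof}

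\subsection{The integral estimate}

\begin{proposition}[Smallness of the defect]\label{prop:defect}
For every cylinder $Q=U\times I$, we have $\int_Q\Def_s\dd\mu=o(s)$ as
$s\downarrow0$.
\end{proposition}

\begin{proof}
Let $\chi$ be a good cut-off, supported in a larger cylinder, with $\chi=1$ on
$Q$. Let $P\in Y_0$ and $f:=\dist_Y^2(u,P)$. Lemma~\ref{lem:fixed} and the
Leibniz rule give, weakly on all of $Z$,
\[
 (\boldsymbol\Delta-\partial_t)(\chi f)
 \ge\chi\E+2\ip{\nabla\chi}{\nabla f}+f\,(\Delta-\partial_t)\chi\ge g,
\]
where $g:=\chi\E-8M|\D\chi|\sqrt\E-4M^2|(\Delta-\partial_t)\chi|$. The function
$g$ lies in $L^1(Z)$, equals $\E$ on $Q$, and does not depend on $P$.

Let $0\le\phi\in\Lip_c(Z)$. Since $\chi f$ and $g$ have compact support, we may
test with the nonnegative Lipschitz function $\Sh_\tau^*\phi$. For $\tau>0$ this
yields
\[
 \frac{\mathrm d}{\mathrm d\tau}\int\chi f\,\Sh_\tau^*\phi\dd\mu
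 =\int\chi f\,(\Delta+\partial_t)\Sh_\tau^*\phi\dd\mu
 \ge\int g\,\Sh_\tau^*\phi\dd\mu .
\]
Integrate over $0<\tau<s$. Because $\phi$ is arbitrary and $f\ge\chi f$,
\[
 \Sh_sf-f\ge\Sh_s(\chi f)-\chi f\ge\int_0^s\Sh_\tau g\dd\tau
 \qquad\text{a.e.\ in }Q .
\]
Using this for a countable dense set of points $P$ in \eqref{eq:defect}, we find
\begin{equation}\label{eq:defect-bound}
 \frac1s\int_Q\Def_s\dd\mu\le
 \frac1s\int_Q\int F^2(z,z')\dd\kappa_s^z(z')\dd\mu(z)
 -\int_Q\frac1s\int_0^s\Sh_\tau g\dd\tau\dd\mu .
\end{equation}

The last integral tends to $\int_Q\E\dd\mu$, by strong continuity of $\Sh_\tau$
in $L^1(Z)$. In the first integral on the right, use
\[
 F((x,t),(y,t-s))\le F((x,t),(y,t))+F((y,t),(y,t-s)).
\]
By Minkowski's inequality and $\int p_s(x,y)\dd\m(x)=1$, the square root of
that term is at most
\[
 \Bigl(\int_I\int_Uk_s[u^t]\dd\m\dd t\Bigr)^{1/2}
 +\Bigl(\frac1s\int_I\dist_{L^2}^2(u^t,u^{t-s})\dd t\Bigr)^{1/2}.
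\]
This tends to $(\int_Q\E\dd\mu)^{1/2}$, by Lemma~\ref{lem:energy}, dominated
convergence in $t$, and \eqref{eq:speed}. So the upper limit of the right side
of \eqref{eq:defect-bound} is at most zero.
\end{proof}

\section{The corrected distance and difference quotients}\label{sec:corrector}

We first absorb the defect into a corrector. We then show that a discrete
sub-mean-value inequality yields a Bochner-type inequality in the limit, and
apply this to difference quotients of $u$ in time and in space.

\subsection{An exact two-point inequality}

\begin{proposition}[Corrected distance]\label{prop:corrector}
Let $Q$ be a cylinder. There are $s_j\downarrow0$ and Borel functions
$a_j:Z\to(0,\infty)$, with $a_j\to0$ almost everywhere, such that
\[
 F_j(z_1,z_2):=\bigl(F(z_1,z_2)-a_j(z_1)-a_j(z_2)\bigr)_+
\]
satisfies
\begin{equation}\label{eq:exact}
 F_j(z_1,z_2)\le\int F_j\dd\pi
\end{equation}
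for all $z_1,z_2\in Q$ and every coupling $\pi$ of $\kappa_{s_j}^{z_1}$ and
$\kappa_{s_j}^{z_2}$.
\end{proposition}

\begin{proof}
Let $\pi$ be a coupling of $\kappa_s^{z_1}$ and $\kappa_s^{z_2}$. Write
$A=u(z_1)$, $B=u(z_2)$, $A'=u(z_1')$ and $B'=u(z_2')$. Take $P=B$ in the
definition of $\Def_s(z_1)$, take $P=A$ in that of $\Def_s(z_2)$, and add:
\begin{multline*}
 2\dist_Y^2(A,B)\le\Def_s(z_1)+\Def_s(z_2)\\
 +\int\bigl[\dist_Y^2(B,A')-\dist_Y^2(A,A')+\dist_Y^2(A,B')-\dist_Y^2(B,B')\bigr]
 \dd\pi(z_1',z_2').
\end{multline*}
By \eqref{eq:four}, whenever $F(z_1,z_2)>0$,
\begin{equation}\label{eq:two-point}
 F(z_1,z_2)\le\int F\dd\pi+\frac{\Def_s(z_1)+\Def_s(z_2)}{2F(z_1,z_2)} .
\end{equation}

Now define
\[
 b_s:=\sum_{k\ge0}(\Sh_s)^k(\mathbf 1_Q\Def_s).
\]
On $\{t<T\}$ only the terms with $k<T/s$ can be nonzero. Hence $b_s$ is bounded
there, $b_s=\Sh_sb_s+\mathbf 1_Q\Def_s$ at every point of $Z$, and by
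Proposition~\ref{prop:defect}
\[
 \int_{\{t<T\}}b_s\dd\mu\le\Bigl(1+\frac Ts\Bigr)\int_Q\Def_s\dd\mu
 \longrightarrow0\qquad(s\downarrow0).
\]
Choose $s_j\downarrow0$ with $\int_{\{t<j\}}j\,b_{s_j}\dd\mu\le2^{-j}$, and put
$a_j:=1/j+j\,b_{s_j}$. Then $a_j\to0$ almost everywhere. Since $\pi$ has the
prescribed marginals, for $z_1,z_2\in Q$ and $s=s_j$ we have
\begin{equation}\label{eq:corrector}
 a_j(z_1)+a_j(z_2)=\int\bigl[a_j(z_1')+a_j(z_2')\bigr]\dd\pi
 +j\bigl(\Def_{s_j}(z_1)+\Def_{s_j}(z_2)\bigr).
\end{equation}

If $F_j(z_1,z_2)=0$, then \eqref{eq:exact} is trivial. Otherwise
$F(z_1,z_2)>2/j$, so the last term of \eqref{eq:two-point} is at most the last
term of \eqref{eq:corrector}. Subtracting \eqref{eq:corrector} from
\eqref{eq:two-point} gives \eqref{eq:exact}.
\end{proof}

\subsection{Limits of discrete subsolutions}

For a cylinder $Q$, let $\mathcal B(Q)$ be the set of nonnegative
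$f\in V_{2,\loc}(Q)\cap L^\infty(Q)$ such that
\[
 (\boldsymbol\Delta-\partial_t)f^2\ge2|\D f|^2\qquad\text{in }Q .
\]
In particular, \eqref{eq:moser} applies to $f^2$ when $f\in\mathcal B(Q)$.

\begin{lemma}[Passage to the limit]\label{lem:limit}
Let $f_j\ge0$ be uniformly bounded Borel functions. Then $f\in\mathcal B(Q)$ in
each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item $f_j\to f$ a.e.\ in $Z$, and $f_j\le\Sh_{s_j}f_j$ in $Q$ for some
$s_j\downarrow0$.
\item $f_j\to f$ a.e.\ in $Q$, and $f_j\in\mathcal B(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h_j:=\Sh_{s_j}f_j$ in case (a) and $h_j:=f_j$ in case (b). We claim that
$h_j\rightharpoonup f$ in $L^2(Q)$ and that, for every regular $\phi$ supported
in $Q$,
\begin{equation}\label{eq:limsup}
 \limsup_{j\to\infty}\,2\int\phi\,|\D h_j|^2\dd\mu
 \le\int f^2(\Delta+\partial_t)\phi\dd\mu .
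\end{equation}
In case (b) this follows from integration by parts and dominated convergence.
In case (a), for $g\in L^2(Q)\subset L^1(Z)$ we have
$\int h_jg\dd\mu=\int f_j\,\Sh_{s_j}^*g\dd\mu\to\int fg\dd\mu$. Moreover,
\ref{H:reverse} and the inequality $0\le f_j\le h_j$ in $Q$ give
\[
 2\Bigl(\int_0^{s_j}\ee^{2K\tau}\dd\tau\Bigr)\int\phi\,|\D h_j|^2\dd\mu
 \le\int\phi\,\bigl(\Sh_{s_j}(f_j^2)-f_j^2\bigr)\dd\mu
 =\int f_j^2\,(\Sh_{s_j}^*\phi-\phi)\dd\mu .
\]
Dividing by $s_j$ and using \eqref{eq:generator} proves the claim.

Good cut-offs are regular, so \eqref{eq:limsup} bounds $|\D h_j|$ in
$L^2_\loc(Q)$. By weak lower semicontinuity of the energy,
$f\in V_{2,\loc}(Q)$ and, for regular $\phi$ supported in $Q$,
\[
 2\int\phi\,|\D f|^2\dd\mu\le\int f^2(\Delta+\partial_t)\phi\dd\mu
 =\int\bigl(f^2\partial_t\phi-\ip{\nabla f^2}{\nabla\phi}\bigr)\dd\mu .
\]
Given any $0\le\phi\in\Lip_c(Q)$, let $\chi$ be a good cut-off equal to one on
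its support. The functions $\chi\,\Ph_\varepsilon\phi$ are regular and uniformly
bounded. As $\varepsilon\downarrow0$ they converge to $\phi$ in $L^2$, together
with their gradients and time derivatives. So the inequality between the outer
terms holds for $\phi$ as well.
\end{proof}

\subsection{Difference quotients}

Put $\dist_t:=\ee^{-Kt}\dist$. For $h>0$ and $0<r\le\rho$, define on $Z$
\begin{align*}
 W_h(x,t)&:=\dist_Y(u(x,t),u(x,t+h)),\\
 L_{r,\rho}(x,t)&:=\esssup_{y:\ \dist_t(x,y)<\rho}\,
 \frac{\dist_Y(u(x,t),u(y,t))}{\max\{\dist_t(x,y),r\}} .
\end{align*}
An essential supremum in $y$ of a jointly Borel function is Borel in the other
variables, by Fubini's theorem.

\begin{theorem}[Bochner inequality at a fixed scale]\label{thm:scale}
Let $Q$ be a cylinder. Then $W_h\in\mathcal B(Q)$ for every $h>0$, and there is
$\rho_Q>0$ such that $L_{r,\rho}\in\mathcal B(Q)$ for $0<r\le\rho\le\rho_Q$.
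\end{theorem}

\begin{proof}
For $W_h$, apply Proposition~\ref{prop:corrector} on a cylinder containing $Q$
and its translate by $h$ in time. Put $f_j(x,t):=F_j((x,t),(x,t+h))$, so that
$0\le f_j\le2M$ and $f_j\to W_h$ almost everywhere. In \eqref{eq:exact} take for
$\pi$ the image of $p_{s_j}(x,\cdot)\m$ under
$y\mapsto((y,t-s_j),(y,t+h-s_j))$. This gives $f_j\le\Sh_{s_j}f_j$ in $Q$, and
Lemma~\ref{lem:limit}(a) applies.

For $L_{r,\rho}$, choose a cylinder $Q'$ and $\rho_Q>0$ such that $(y,t)\in Q'$
whenever $(x,t)\in Q$ and $\dist_t(x,y)<\rho_Q$. Apply
Proposition~\ref{prop:corrector} on $Q'$. The weight
$\eta(\xi):=\mathbf 1_{[0,\rho)}(\xi)/\max\{\xi,r\}$ is nonincreasing and lower
semicontinuous on $[0,\infty)$. Set
\[
 \Phi_j(x,y,t):=\eta(\dist_t(x,y))\,F_j((x,t),(y,t)),\qquad
 f_j(x,t):=\esssup_{y\in X}\Phi_j(x,y,t).
\]
Then $0\le f_j\le L_{r,\rho}\le2M/r$. For almost every $(x,t)$ we have
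$a_j(x,t)\to0$ and $a_j(\cdot,t)\to0$ $\m$-almost everywhere. The essential
supremum is lower semicontinuous under almost-everywhere convergence, so
$f_j\to L_{r,\rho}$ almost everywhere in $Z$.

For each $j$ and $t$ there is an $\m$-null Borel set $N_{j,t}$ such that
\begin{equation}\label{eq:everyx}
 \Phi_j(x,y,t)\le f_j(x,t)\qquad\text{for all }x\in X\text{ and }y\notin N_{j,t}.
\end{equation}
Indeed, $\Theta(y):=(y,u(y,t),a_j(y,t))$ takes values in the separable metric
space $X\times Y_0\times\R$. Hence, for $y$ outside a null set, every
neighborhood of $\Theta(y)$ has a preimage of positive measure. For each $x$,
the value $\Phi_j(x,y,t)$ is a lower semicontinuous function of $\Theta(y)$, and
\eqref{eq:everyx} follows.

Now let $(x,t)\in Q$, $\dist_t(x,y)<\rho$ and $s=s_j$. Let $\pi$ be the coupling
in \ref{H:coupling}, placed at time $t-s$. Then
$\dist_{t-s}(x',y')\le\dist_t(x,y)$ for $\pi$-almost every $(x',y')$. Also
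$y'\notin N_{j,t-s}$ almost surely, since the second marginal is absolutely
continuous. By \eqref{eq:exact}, the monotonicity of $\eta$, and
\eqref{eq:everyx},
\[
 \Phi_j(x,y,t)\le\int\Phi_j(x',y',t-s)\dd\pi
 \le\int f_j(x',t-s)\dd\pi=\Sh_sf_j(x,t).
\]
For all other $y$ the left side vanishes. Thus $f_j\le\Sh_{s_j}f_j$ in $Q$, and
Lemma~\ref{lem:limit}(a) applies again.
\end{proof}

\section{Lipschitz regularity and the Bochner inequality}\label{sec:final}

It remains to bound $W_h/h$ and $L_{r,r}$ by Moser's estimate, and then to send
$r$ and $\rho$ to zero. The treatment of time translates follows \cite{ZZ26}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(i) Local Lipschitz regularity.}
Put
\[
 \ell:=\tfrac18\min\{1,R,\sqrt{t_*}\},\qquad
 \Lambda:=\bigl(\G(u_0)/\m(B_R(x_0))\bigr)^{1/2},
\]
and fix $z_1=(x_1,t_1)\in B_{2R}(x_0)\times[t_*,\infty)$. Below, $C$ depends
only on $K,N,R,t_*$. The set $Q_{4\ell}(z_1)$ is a cylinder on which
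$t>t_*/2$, and $\m(B_R(x_0))\le C\m(B_\ell(x_1))$ by doubling.

By Theorem~\ref{thm:scale}, \eqref{eq:moser} and \eqref{eq:speed}, for every
$h>0$,
\begin{equation}\label{eq:time}
 \esssup_{Q_\ell(z_1)}W_h^2\le C\fint_{Q_{2\ell}(z_1)}W_h^2\dd\mu
 \le C\Lambda^2h^2 .
\end{equation}

For the spatial bound let $U:=B_{2\ell}(x_1)$. Take $r\le\rho_{Q_{2\ell}(z_1)}$
so small that $\sigma:=r\ee^{Kt}<\min\{\ell,r_U/2\}$ whenever
$|t-t_1|<4\ell^2$. Fix $(x,t)\in Q_{2\ell}(z_1)$. By Lemma~\ref{lem:fixed}, we
can apply \eqref{eq:moser} on $Q_{2\sigma}(x,t)$ to $\dist_Y^2(u,P)$ with
$P=u(x,t)$. The resulting bound holds almost everywhere on the slice at time
$t$ as well, because $\tau\mapsto u^\tau$ is continuous in $L^2$. Hence
\begin{align*}
 r^2L_{r,r}^2(x,t)&=\esssup_{y\in B_\sigma(x)}\dist_Y^2(u(x,t),u(y,t))
 \le C\fint_{Q_{2\sigma}(x,t)}\dist_Y^2(u(x,t),u(y,\tau))\dd\mu(y,\tau)\\
 &\le C\fint_{t-4\sigma^2}^{t+4\sigma^2}
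 \Bigl[\dist_Y^2(u(x,t),u(x,\tau))+\sigma^2e_{2\sigma}[u^\tau](x)\Bigr]\dd\tau .
\end{align*}
Integrating over $x\in U$ and using \eqref{eq:speed} and \eqref{eq:scale}, we get
\[
 \int_UL_{r,r}^2(x,t)\dd\m(x)\le C\,\frac{\sigma^2}{r^2}\,\G(u_0)
 \le C\ee^{2Kt_1}\G(u_0).
\]
Theorem~\ref{thm:scale} and \eqref{eq:moser} now give
$L_{r,r}\le C\Lambda\ee^{Kt}$ almost everywhere in $Q_\ell(z_1)$. Use this for
all small rational $r$, and let $r$ decrease to $\dist_t(x,y)$. It follows that
\begin{equation}\label{eq:space}
 \dist_Y(u(x,t),u(y,t))\le C\Lambda\,\dist(x,y)
\end{equation}
for almost every $(x,y,t)$ in a neighborhood of $(x_1,x_1,t_1)$.

Give $Z$ the metric $\dist_Z((x,t),(y,t')):=\dist(x,y)+|t-t'|$. By
\eqref{eq:time}, \eqref{eq:space} and Fubini's theorem, $z_1$ has an open
neighborhood $O$ such that $F(z,z')\le C\Lambda\dist_Z(z,z')$ for almost every
$(z,z')\in O\times O$. Let $O'\subset O$ be the full-measure set of those $z$
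for which this holds for almost every $z'$. For $z,\bar z\in O'$, let $z'\to z$
through points admissible for both. The triangle inequality gives
$F(z,\bar z)\le C\Lambda\dist_Z(z,\bar z)$. As $O'$ is dense and $Y$ is
complete, $u$ has a $C\Lambda$-Lipschitz representative on $O$.

Every point of $\Omega\times(0,\infty)$ occurs as $z_1$ for some $x_0,R,t_*$.
Continuous representatives agree on overlaps, so they define one locally
Lipschitz representative. Finally, a geodesic between two points of $B_R(x_0)$
stays in $B_{2R}(x_0)$. Adding up the local bounds along it, and along a time
segment, proves the estimate in (i).

\medskip
\emph{(ii) The Bochner inequality.}
Pass to the continuous representative; this changes $L_{r,\rho}$ only on a null
set. Fix a cylinder $Q$. By (i), for small $\rho$ the functions $L_{r,\rho}$ are
bounded on $Q$, uniformly in $r$ and $\rho$, and the essential supremum defining
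them is a supremum. Hence, at every point of $Q$,
\[
 \lim_{\rho\downarrow0}\,\lim_{r\downarrow0}L_{r,\rho}(x,t)
 =\lim_{\rho\downarrow0}\ \sup_{0<\dist_t(x,y)<\rho}
 \frac{\dist_Y(u(x,t),u(y,t))}{\dist_t(x,y)}
 =\ee^{Kt}\lip_xu(x,t).
\]
Theorem~\ref{thm:scale} and two applications of Lemma~\ref{lem:limit}(b) show
that $\ee^{Kt}\lip_xu\in\mathcal B(Q)$. Thus
$\lip_xu\in V_{2,\loc}\cap L^\infty_\loc$ and
\[
 (\boldsymbol\Delta-\partial_t)\bigl[\ee^{2Kt}(\lip_xu)^2\bigr]
 \ge2\ee^{2Kt}|\D\lip_xu|^2\qquad\text{in }\Omega\times(0,\infty).
\]
Testing with $\ee^{-2Kt}\phi$ in place of $\phi$ gives the inequality in (ii).
\end{proof}

\end{document}
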